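\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddd}{\mathrm d}
\newcommand{\Lie}{\mathcal L}

\title{Rigid left-symmetric algebras and linearization of Nijenhuis operators in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An operator field $R$ is a \textbf{Nijenhuis operator} if its torsion
$$
\mathcal N_R(\xi,\eta)=R[R\xi,\eta]+R[\xi,R\eta]-R^2[\xi,\eta]-[R\xi,R\eta]
$$
vanishes. A point is \textbf{of scalar type} if $R=\lambda\Id$ there. After subtracting $\lambda\Id$ and centring the coordinates at such a point, we have $R=R_1(x)+O(|x|^2)$ with $R_1$ linear in $x$. The product
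$$
\xi\star\eta=(\partial_\eta R)\xi=R_1(\eta)\xi
$$
turns the tangent space into the \textbf{isotropy algebra}. It is a \textbf{left-symmetric algebra (LSA)}: the operators $L_\xi\eta=\xi\star\eta$ satisfy $[L_\xi,L_\eta]=L_{\xi\star\eta-\eta\star\xi}$. Conversely, for every LSA the field $R_1$ is Nijenhuis \cite{W,K1}. An LSA $\ga$ is \textbf{non-degenerate} in the analytic (smooth) category if every analytic (smooth) Nijenhuis operator with isotropy algebra $\ga$ becomes equal to $R_1$ in suitable analytic (smooth) coordinates. Otherwise it is \textbf{degenerate}. All algebras below are real and finite-dimensional.

Konyaev \cite{K1} found the non-degenerate algebras of dimension two, except for one family in the analytic category, which he settled in \cite{K2}. Much less is known in higher dimensions. Bolsinov, Konyaev and Matveev \cite{BKM} proved formal and analytic non-degeneracy of the diagonal algebra $\R^n$. An LSA is \textbf{differentially non-degenerate} if the coefficients of the characteristic polynomial of $R_1$ are functionally independent. Manenti and Scapucci \cite{MS} recently proved that all such algebras of dimension three are formally and analytically non-degenerate. They left the smooth category open.

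Our first result is a classification that holds in every dimension. An element $u$ is a \textbf{right unit} if $\xi\star u=\xi$ for all $\xi$. An LSA is \textbf{rigid} if every LSA with sufficiently close structure constants is isomorphic to it. It has \textbf{real spectrum} if all eigenvalues of all operators $R_1(x)$ are real.

\begin{theor}\label{t1}
Let $\ga$ be an LSA with a right unit.
\begin{enumerate}
\item $\ga$ is non-degenerate in the analytic category if and only if it is rigid.
\item If $\ga$ is non-degenerate in the smooth category, then it is rigid. The converse holds if $\ga$ has real spectrum.
\item If $\ga$ is rigid, then its unit is two-sided and it has no non-zero derivations.
\end{enumerate}
\end{theor}

It is natural to ask whether the condition on the spectrum can be dropped. It cannot.

\begin{theor}\label{t2}
There is a rigid ten-dimensional LSA with a unit that is degenerate in the smooth category.
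\end{theor}

For associative algebras, however, the two categories give the same explicit answer.

\begin{theor}\label{t3}
In both the analytic and the smooth category, an associative algebra with a unit is non-degenerate if and only if it is isomorphic to $\R^k\oplus\C^l$ for some $k,l$.
\end{theor}

In particular, the diagonal algebra is smoothly non-degenerate for every $n$, while the quaternions and the algebras of square matrices of size at least two are degenerate.

The results of \cite{K1,BKM,MS} suggest that every differentially non-degenerate LSA is non-degenerate. In the analytic category this is true exactly up to dimension four.

\begin{theor}\label{t4}
The table shows whether all differentially non-degenerate LSA of dimension $n$ are non-degenerate.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Category & $n\le3$ & $n=4$ & each $n\ge5$\\ \hline
analytic & yes & yes & no\\ \hline
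smooth & yes & unknown & no\\ \hline
\end{tabular}
\end{center}
\end{theor}

The analytic entry for $n\le3$ and the smooth entry for $n\le2$ were known \cite{K1,MS}. In the notation of \cite{K1}, our theorems extend to higher dimensions the answers for $\mathfrak b_{2,\beta},\mathfrak c_4,\mathfrak c_5^\pm$, which have right units, and for $\mathfrak b_4^\pm$. We do not classify all LSA. Without a right unit, rigidity is no longer the criterion, as the family $\mathfrak b_{1,\alpha}$ shows. We also leave open the smooth entry for $n=4$, and a complete smooth criterion for rigid algebras with non-real spectrum.

The proofs use several ideas from elsewhere. The distributions $(R-t)TM$ are familiar from the theory of Veronese webs \cite{KP}. Euler-like vector fields are used for normal forms in \cite{BLM}, and vector fields $e$ with $\Lie_eR=\Id$ are studied in \cite{AK}. In Section \ref{s6} the equation $t\det(t-R_1)=0$ defines a linear free divisor \cite{GMNS}. There we use Saito's argument on logarithmic vector fields \cite{Sa}, and our linearized equation is an analogue of the deformation equation in \cite{To}. The counterexample in dimension five is a variation on the Cayley hypersurface.

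Section \ref{s2} contains three general lemmas. Sections \ref{s3}--\ref{s6} prove the four theorems in order. The classical results we use are stated in Appendix A and cited as (A1)--(A6).

\section{Local geometry of Nijenhuis operators with a spectral parameter}\label{s2}

All objects are germs at the origin. We write $t$ for $t\Id$ and put
$$
\chi(t,x)=\det(t-R)=t^n+\sigma_1t^{n-1}+\dots+\sigma_n .
$$
The equation $\mathcal N_R=0$ is equivalent to the first of the identities below, and the second follows from it \cite{BKM}:
\begin{align}
\Lie_{(R-t)\xi}R&=(R-t)\Lie_\xi R,\label{nij}\\
\big((R-t)\xi\big)\chi&=\xi(\tr R)\,\chi.\label{chi}
\end{align}
Here the vector field $\xi$ may depend on the parameter $t$. Comparing powers of $t$ in \eqref{chi}, we see that $\chi$ determines $R$ wherever $\ddd\sigma_1,\dots,\ddd\sigma_n$ are independent.

\begin{lemma}\label{div}
\begin{enumerate}
\item Let $M(t,x)$ be an analytic (smooth) matrix with $M(t,0)=-t\Id$. Every analytic (smooth) vector function $F(t,x)$ can be written as $F_0(x)+MG(t,x)$.
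\item Suppose $R(0)=0$ and $F_0(x)=(R(x)-t)G(t,x)$. Then $F_0=0$, provided that $R,G$ are analytic, or that they are smooth and all $R(x)$ have real eigenvalues.
\end{enumerate}
\end{lemma}
{\it Proof.} For the first claim apply (A1) to the cokernel of $M$. For the second, fix a small $x$. The rational function $(R(x)-t)^{-1}F_0(x)$ equals $G$ near each of its possible poles, so it has none. It also vanishes at infinity, so it is zero. $\blacksquare$

\begin{lemma}\label{scalar}
Let $R$ be Nijenhuis and let $u$ be a constant vector field. Suppose that at some point $(R-t)u=0$, and that the Jacobi matrix $A$ of $Ru$ and the matrix $B=\partial_uR$ are within $1/4$ of $\Id$ in the operator norm. Then $R=t\Id$ at this point.
\end{lemma}
{\it Proof.} At this point \eqref{nij} reads $NA-AN=NB$, where $N=R-t$. Hence $\|N\|\le\frac34\|N\|$. $\blacksquare$

\begin{lemma}\label{euler}
A Nijenhuis operator $R=R_1+O(|x|^2)$ is linearizable if there is a vector field $E$ satisfying one of the following conditions:
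\begin{enumerate}
\item $E=x+O(|x|^2)$ and $\Lie_ER=R$;
\item $E\sigma_k=k\sigma_k$ for all $k$, and the isotropy algebra is differentially non-degenerate.
\end{enumerate}
\end{lemma}
{\it Proof.} In the second case, the terms of degree $k-1$ and $k$ in $E\sigma_k=k\sigma_k$ give $E=x+O(|x|^2)$. In both cases linearize $E$ by (A2). In the first case $R$ becomes homogeneous of degree one, so $R=R_1$. In the second, $\sigma_k$ becomes homogeneous of degree $k$. Then $R$ and $R_1$ have the same $\chi$ and therefore coincide. $\blacksquare$

\section{Proof of Theorem \ref{t1}}\label{s3}

\subsection{Algebras with a fixed right unit}

Let $\mathcal V_u$ be the algebraic set of left-symmetric products on $\R^n$ with right unit $u$. Such a product is determined by the Lie algebra $\g=\{L_\xi\}\subset\gl(n)$, since $L_\xi$ is the only element of $\g$ that sends $u$ to $\xi$. Conversely, every $n$-dimensional subalgebra $\g$ with $\g u=\R^n$ defines a point of $\mathcal V_u$. We identify a matrix $A$ with the vector field $Ax$.

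\begin{lemma}\label{unit}
Suppose that all algebras in $\mathcal V_u$ close to $\ga\in\mathcal V_u$ are isomorphic to $\ga$. Then $L_u=\Id$, and $\ga$ is rigid and has no non-zero derivations.
\end{lemma}
{\it Proof.} Put $h=\det R_1$, so that $h(u)=1$. By \eqref{chi}, $L_\xi h=\tr R_1(\xi)\,h$, and in particular $L_uh=nh$. Thus $\g_0=\{A\in\g: Ah=0\}$ is an ideal of codimension one, and near $u$ it spans $\ker\ddd h$.

Let $\mathfrak n$ be the normalizer of $\g_0$ in $\gl(n)$. It contains $\g$ and $\Id$. For $A\in\mathfrak n$ the polynomial $Ah$ is $\g_0$-invariant, so near $u$ it is a function of $h$. By homogeneity it is a constant multiple of $h$. Hence $\mathfrak n/\g_0=\R\Id\oplus\mathfrak k$, where $\mathfrak k=\{A\in\mathfrak n:Ah=0\}/\g_0$.

For $D\in\mathfrak k$, the subalgebra $\g_0+\R(\Id+D)$ defines an algebra $\ga_D\in\mathcal V_u$, and $\ga=\ga_{D_0}$ for some $D_0$. If $A_1,\dots,A_{n-1}$ is a basis of $\g_0$, then the 1-form $\det(A_1x,\dots,A_{n-1}x,\cdot)$ is proportional to $\ddd h$ at generic points. Since $(\Id+D)h=nh$, it follows that $\det R_1=h$ for every $\ga_D$. So an isomorphism $\ga\to\ga_D$ preserves $h$, normalizes $\g_0$, and conjugates $D_0$ to $D$.

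By assumption, the orbit of $D_0$ under the group that preserves $h$ and normalizes $\g_0$ has interior points in $\mathfrak k$. Hence $[\mathfrak k,D_0]=\mathfrak k$, that is, $\operatorname{ad}D_0$ is invertible on $\mathfrak k$. As it annihilates $D_0$, we get $D_0=0$ and then $\mathfrak k=0$. Therefore $\g=\mathfrak n\ni\Id$, which gives $L_u=\Id$. A derivation normalizes $\g$ and annihilates $h$, so it lies in $\mathfrak n=\g$. It also annihilates $u$, so it is zero.

Finally, let $\ga'$ be any LSA close to $\ga$, and put $u'=(L'_u)^{-1}u$. Lemma \ref{scalar}, applied to $R_1'$ at the point $u'$ with $t=1$, shows that $u'$ is a right unit of $\ga'$. A linear map close to $\Id$ moves $u'$ to $u$ and $\ga'$ into $\mathcal V_u$. Thus $\ga'\cong\ga$. $\blacksquare$

This proves the third statement of the theorem.

\subsection{Non-rigid algebras}

Suppose $\ga$ is not rigid. By Lemma \ref{unit} and (A4), there is an analytic curve $\ga_t\in\mathcal V_u$ with $\ga_0=\ga$ and $\ga_t\not\cong\ga$ for small $t>0$. Let $R_1^t$ be the corresponding linear Nijenhuis operators, and put
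$$
M(t,x)=R_1^t(x)-t=R_1^t(x-tu).
$$
Applying Lemma \ref{div} to the columns of $t\Id$, we find analytic matrices $R(x)$ and $S(t,x)$ with
$$
R(x)-t=M(t,x)S(t,x).
$$
Setting $x=0$ gives $R(0)=0$ and $S(0,0)=\Id$, so $S$ is invertible.

The $t$-dependent vector fields of the form $M\xi$ are closed under commutators, because each $R_1^t$ is Nijenhuis. These are exactly the fields of the form $(R-t)\xi$. So for constant $\xi,\eta$ the vector $\mathcal N_R(\xi,\eta)=\mathcal N_{R-t}(\xi,\eta)$ has the form $(R-t)G$. It does not depend on $t$, so it vanishes by Lemma \ref{div}. Thus $R$ is Nijenhuis.

Since $M(t,tu)=0$, we have $R(tu)=t\Id$ and $\partial_\eta R(tu)=R_1^t(\eta)S(t,tu)$. Taking $\eta=u$ gives $S(t,tu)=\Id$. Hence the isotropy algebra of $R$ at $tu$ is $\ga_t$. But the isotropy algebra of $R_1$ at each of its points of scalar type is $\ga$. Therefore $R$ is not linearizable, even smoothly.

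\subsection{Rigid algebras}

Let $\ga$ be rigid, so that $u$ is a two-sided unit, and let $R=R_1+O(|x|^2)$ be Nijenhuis. As $Ru=x+O(|x|^2)$, the field $(R-t)u$ has a unique small zero $c(t)=tu+O(t^2)$. By Lemma \ref{scalar}, $R(c(t))=t\Id$. The isotropy algebras $\ga_t$ at the points $c(t)$ form a curve in the $GL(n)$-orbit of $\ga$. This orbit is an embedded submanifold, so there is an analytic (smooth) family of isomorphisms $g(t):\ga\to\ga_t$ with $g(0)=\Id$.

Put $u_t=g(t)u$. The field $(R-t)u_t$ vanishes at $c(t)$, and its Jacobi matrix there is the left multiplication by the unit of $\ga_t$, that is, $\Id$. By (A2) it becomes the Euler field $z\cdot\partial_z$ in coordinates $z=z(t,x)$ centred at $c(t)$. We normalize them by $\partial z/\partial x=g(t)^{-1}$ at $c(t)$. In these coordinates the matrix $N=R-t$ has linear part $R_1(z)$, and \eqref{nij} reads
$$
z\cdot\partial_zN=NB,\qquad B=\Lie_{u_t}R,\qquad B|_{z=0}=\Id .
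$$
Solve $z\cdot\partial_zS=(\Id-B)S$ with $S|_{z=0}=\Id$. This is a non-singular linear ODE along rays. Then $z\cdot\partial_z(NS)=NS$, so $NS$ is linear in $z$:
\begin{equation}\label{nf}
N=R_1(z)\,S(t,z)^{-1}.
\end{equation}

In the smooth case we now check that $R$ has real eigenvalues. The polynomial $h=\det R_1$ is hyperbolic with respect to $u$. By (A3), $|h(z+ibv)|\ge|h(v)||b|^n$ for real $z,b$ and real $v$ near $\pm u$. By \eqref{nf}, $\det(R(x)-t)=U(t,x)\,h(z(t,x))$ for real $t$, with $U(0,0)=1$. Replace $U$ and $z$ by their Taylor polynomials of order $n$ at $t=a$, and substitute $t=a+ib$. The identity persists up to an error $O(|b|^{n+1})$, and the imaginary part of $z$ is $bv$ with $v$ near $-u$. Hence $|\det(R(x)-a-ib)|\ge\frac12|b|^n$ for small $a,b,x$, as required.

Return to both categories. Differentiate \eqref{nf} in $t$ at fixed $z$. With $X=\partial x/\partial t|_z$, we obtain
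$$
\Lie_XR-\Id=(R-t)C
$$
for some matrix $C(t,x)$. By Lemma \ref{div}, $X=e(x)+(R-t)Y$. By \eqref{nij},
$$
\Lie_eR-\Id=(R-t)(C-\Lie_YR).
$$
The left side does not depend on $t$, so Lemma \ref{div} gives $\Lie_eR=\Id$. Moreover, $e(0)=c'(0)=u$. Thus $E=Re$ satisfies $\Lie_ER=R$ and $E=x+O(|x|^2)$, and Lemma \ref{euler} finishes the proof. $\blacksquare$

\section{Proof of Theorem \ref{t2}}\label{s4}

\subsection{The algebra and its rigidity}

Write points of $\R^{10}$ as $x=(m,y_1,y_2,y_3)$, where $m$ is a $2\times2$ matrix and $y_i\in\R^2$. Fix pairwise non-proportional vectors $p_1,p_2,p_3\in\R^2$. Let $\g$ consist of the maps
$$
m\mapsto am,\qquad y_i\mapsto ay_i+\alpha_iy_i+\beta_i\,mp_i\qquad(a\in\gl(2),\ \alpha_i,\beta_i\in\R).
$$
Take $u=(\Id,q_1,q_2,q_3)$ with $q_i,p_i$ independent. Then $\g u=\R^{10}$ and $\Id\in\g$, so we obtain an LSA $\ga$ with unit $u$.

We have $\R^{10}=\R^2\otimes(U\oplus U_1\oplus U_2\oplus U_3)$, with $\dim U=2$ and $\dim U_i=1$. Accordingly, $\g=\mathfrak{sl}(2)\oplus\mathfrak h$ with $\mathfrak h\subset\gl(5)$. The algebra $\mathfrak h$ is spanned by the space $\mathfrak t$ of operators that are scalar on each of the four summands, and by maps $\nu_i:U\to U_i$ whose kernels $K_i$ are three distinct lines.

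We claim that $H^1(\g,\gl(10)/\g)=0$. By Whitehead's lemma, a cocycle $\gamma$ may be assumed to vanish on $\mathfrak{sl}(2)$. It is then a cocycle of $\mathfrak h$ with values in $\gl(5)/\mathfrak h$, and we may assume that it has weight zero under $\mathfrak t$. Thus
$$
\gamma(\mathfrak t)\subset\gl(U)/\R\Id,\qquad\gamma(\nu_i)\in\operatorname{Hom}(K_i,U_i).
$$
The map $B\mapsto(\nu_iB|_{K_i})_i$ is an isomorphism $\gl(U)/\R\Id\to\bigoplus_i\operatorname{Hom}(K_i,U_i)$, since only scalars preserve three lines. The cocycle condition says that $\gamma(\mathfrak t)$ lies in its kernel, so $\gamma(\mathfrak t)=0$. Its surjectivity then shows that $\gamma$ is a coboundary.

By (A5), subalgebras near $\g$ are conjugate to $\g$ by matrices near $\Id$. As the orbit of $u$ under the group generated by $\g$ is open, Lemma \ref{unit} applies. So $\ga$ is rigid and its automorphism group is discrete.

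\subsection{A flat perturbation}

Put $d=\det(m-t)$ and $d_i=\det(y_i-tq_i,(m-t)p_i)$. The fields $(R_1-t)\xi$ with constant $\xi$ are the fields $A(x-tu)$ with $A\in\g$. Each of them multiplies $d$ and $d_i$ by constants, and $\det(t-R_1)$ is a constant multiple of $d^2d_1d_2d_3$.

Let $\Omega$ be the open set where $m$ has an eigenvalue $\lambda$ with $\operatorname{Im}\lambda>0$, and let $(w,1)^T$ be the corresponding eigenvector. The complex functions $\lambda,w$ and the six non-leading coefficients $s_k$ of the quadratics $d_i(t)$ are coordinates on $\Omega$. Indeed, $(\lambda,w)$ determine $m$, and $p_i,mp_i$ are independent. Since $a(m-\lambda)$ annihilates the eigenvector,
$$
R_1^*\ddd\lambda=\lambda\,\ddd\lambda,\qquad R_1^*\ddd w=\lambda\,\ddd w .
$$
In the two coordinates coming from $d_i$, the operator $R_1$ is a companion block depending only on these coordinates. This follows as in \eqref{chi}, by comparing powers of $t$.

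Let $\Delta_j$ be the closed disc with centre $\lambda_j=2^{-j}\sqrt{-1}$ and radius $2^{-j-2}$. Choose smooth functions $\psi_j(\lambda)$ with $|\psi_j|<1/4$ that equal $\epsilon_j/(\lambda-\lambda_j)$, $\epsilon_j\neq0$, outside a smaller concentric disc. Put $\mu=\sum_j\partial\psi_j/\partial\bar\lambda$. Define a real operator field $R$ by $R=R_1$ outside $\Omega$, and on $\Omega$ by
$$
R^*\ddd w=\lambda\,\ddd w+(\lambda-\bar\lambda)\mu\,\ddd\bar\lambda,\qquad R^*\ddd\lambda=R_1^*\ddd\lambda,\qquad R^*\ddd s_k=R_1^*\ddd s_k .
$$
The contribution of each $\psi_j$ is smooth on $\R^{10}$, and its support lies in $\Omega$. If the $\psi_j$ are small enough, the series converges in $C^\infty$, and $R-R_1$ is flat at all points outside $\Omega$. Over $\Delta_j$, the operator $R$ has the same form in the coordinates $(\lambda,w+\psi_j,s)$ as $R_1$ has in $(\lambda,w,s)$. Hence $R$ is Nijenhuis, its isotropy algebra at the origin is $\ga$, and it has the same characteristic polynomial as $R_1$.

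Suppose a local diffeomorphism $\Phi$ fixing the origin takes $R$ to $R_1$. For real $\tau$, the only point where $R_1=\tau\Id$ is $\tau u$, so $\Phi(\tau u)=\tau u$. The differential $\ddd\Phi(\tau u)$ is an automorphism of $\ga$, hence it does not depend on $\tau$. We may assume it is $\Id$. At generic points $d^2$ is the square part of the characteristic polynomial, so $\Phi$ preserves $d$, $\Omega$ and $\lambda$.

The function $G=w\circ\Phi$ satisfies $R^*\ddd G=\lambda\,\ddd G$. Therefore $\ddd G$ is a combination of $\ddd\lambda$ and $\ddd w+\mu\,\ddd\bar\lambda$, at generic points and then everywhere by continuity. Restrict $G$ to the submanifold
$$
x(\lambda,w)=(\operatorname{Re}\lambda)\,u+(\operatorname{Im}\lambda)\,(J_w,0,0,0),\qquad|w-\sqrt{-1}|<1/2,
$$
where $J_w$ is the real matrix with eigenvector $(w,1)^T$ for the eigenvalue $\sqrt{-1}$. For fixed $w$, the function $G(\lambda,w)$ is holomorphic outside the discs. It tends to $w$ as $\operatorname{Im}\lambda\to0$, because $\ddd\Phi(\tau u)=\Id$. By the reflection principle, $G=w$ outside the discs.

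On the other hand, for large $j$ the function $G(\lambda,\sqrt{-1}-\psi_j(\lambda))$ is holomorphic near $\Delta_j$. On $\partial\Delta_j$ it equals $\sqrt{-1}-\epsilon_j/(\lambda-\lambda_j)$. This contradicts Cauchy's theorem. $\blacksquare$

\section{Proof of Theorem \ref{t3}}\label{s5}

A non-degenerate associative algebra with a unit has no non-zero derivations, by Theorem \ref{t1}. Its inner derivations vanish, so it is commutative. It is therefore a sum of local algebras $\mathbb K\oplus\mathfrak m$, with $\mathbb K=\R$ or $\C$. If $\mathfrak m\ne0$, choose $0\neq s\in\mathfrak m$ with $\mathfrak ms=0$, and a non-zero $\mathbb K$-linear functional $\ell$ vanishing on $\mathbb K+\mathfrak m^2$. Then $a\mapsto\ell(a)s$ is a non-zero derivation. Hence $\ga\cong\R^k\oplus\C^l$.

Conversely, let $R$ have this isotropy algebra. Let $\epsilon_1,\dots,\epsilon_n$ be the basis of orthogonal idempotents of $\ga\otimes\C$. For a complex frame $v_i$ with dual coframe $\theta^i$, put
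$$
T^k_{ij}=\theta^k\big((\partial_{v_j}R)v_i\big),\qquad r^i_j=\theta^i(Rv_j).
$$
Consider the $n^2$ algebraic equations
\begin{equation}\label{frame}
T^i_{ij}=\delta^i_j .
\end{equation}
At the origin they hold for $v_i=\epsilon_i$. The variation $v_j=\epsilon_j+\sum_ka^k_j\epsilon_k$ changes the left side by $a^i_j$ to first order. By the implicit function theorem, \eqref{frame} defines a unique analytic (smooth) frame near $(\epsilon_i)$.

For $i\ne j$, the equation $\theta^i(\mathcal N_R(v_i,v_j))=0$ reads
$$
\sum_k\big(r^k_jT^i_{ik}-r^k_iT^i_{jk}\big)=\sum_kr^i_k\big(T^k_{ij}-T^k_{ji}\big).
$$
By \eqref{frame} the terms with $r^i_i$ cancel, and we are left with
$$
r^i_j=\sum_{k\ne i}\Big(r^k_iT^i_{jk}+r^i_k\big(T^k_{ij}-T^k_{ji}\big)\Big),\qquad i\ne j .
$$
This is a linear system for the off-diagonal entries, and all coefficients on the right vanish at the origin. So near the origin $R$ is diagonal in the frame $v_i$.

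Put $\lambda_i=r^i_i$. Then $\ddd\lambda_i(v_j)=T^i_{ij}=\delta^i_j$, so $R=\sum_i\lambda_i\,v_i\otimes\ddd\lambda_i$. By uniqueness, complex conjugation permutes the $v_i$ in the same way as the $\epsilon_i$. Thus $x\mapsto\sum_i\lambda_i(x)\epsilon_i$ is a real coordinate change, and it linearizes $R$. $\blacksquare$

\section{Proof of Theorem \ref{t4}}\label{s6}

\subsection{Dimension $n\ge5$}

For $c>0$ consider on $\R^5$ the irreducible polynomial
$$
P_c=x_0^3x_4+x_0^2x_1x_3+(x_0x_2+x_1^2)^2+cx_1^4
$$
and the linear vector fields
\begin{align*}
A_0&=\textstyle\sum_jjx_j\partial_j,& A_1&=x_0\partial_1-2(1+c)x_1\partial_2+4cx_2\partial_3-x_3\partial_4,\\
A_3&=x_0\partial_3-x_1\partial_4,& A_2&=x_0\partial_2-2x_1\partial_3-2x_2\partial_4 .
\end{align*}
We have $A_0P_c=4P_c$ and $A_1P_c=A_2P_c=A_3P_c=0$. The non-zero commutators are $[A_0,A_j]=-jA_j$ and $[A_1,A_2]=-(2+4c)A_3$. Together with the Euler field, these fields are independent at $u=(1,0,0,0,1)$. They therefore define an LSA $\ga_c$ with unit $u$. All five fields are tangent to $x_0P_c=0$, so $\det R_1=x_0P_c$ by comparing degrees.

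For $\ga_c\oplus\R^{n-5}$ we get $h=\det R_1=x_0P_c\,x_5\cdots x_{n-1}$, which is square-free. Hence the eigenvalues of $R_1$ are simple at generic points. Their derivatives along the unit equal $1$. By \eqref{chi} their differentials are eigenvectors of $R_1^*$ with distinct eigenvalues, so they are independent. Thus the algebra is differentially non-degenerate.

An isomorphism between the algebras with parameters $c$ and $c'$ identifies their polynomials $h$, so it takes $P_{c'}$ to $\kappa P_c$ for some $\kappa\neq0$. These quartics depend essentially on $x_0,\dots,x_4$, and $x_0$ is the only linear factor of $h$ in the span of these variables. So $x_0\mapsto\alpha x_0$. Since $P_c|_{x_0=0}=(1+c)x_1^4$, also $x_1\mapsto\beta x_1$ modulo $x_0$. Give $x_0,x_1$ the weights $2,1$, and the other variables weight $0$. Comparing the terms of lowest weight, we get
$$
(\alpha x_0\ell+\beta^2x_1^2)^2+c'\beta^4x_1^4=\kappa\big((x_0x_2+x_1^2)^2+cx_1^4\big)
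$$
for a linear form $\ell(x_2,x_3,x_4)$. The terms containing $x_0$ give $\kappa=\beta^4$, and then $c=c'$. So these algebras are not rigid. By Theorem \ref{t1} they are degenerate in both categories.

\subsection{Dimension $n\le4$ (analytic case)}

Let $\ga$ be differentially non-degenerate. In this subsection $\chi=\det(t-R_1)$. Let $I\subset\C[t,x]$ be the ideal generated by $\chi$ and its derivatives in $x$. We use the same letter for the ideals it generates in rings of holomorphic germs.

\begin{lemma}\label{ideal}
\begin{enumerate}
\item The elements of $I$ of degree less than $n$ in $t$ are exactly the polynomials $X\chi$, where $X$ is a polynomial vector field independent of $t$. All associated components of $I$ have codimension two. In particular, $\chi$ is square-free.
\item Every holomorphic germ of a vector field $W$ with $Wt=0$ and $W\chi\in(\chi)$ has the form $(R_1-t)Y$ with $Y$ holomorphic.
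\end{enumerate}
\end{lemma}
{\it Proof.} By \eqref{chi}, $tX\chi\equiv(R_1X)\chi$ modulo $\chi$, which gives the first assertion. It follows that $\C[t,x]/I$, as a $\C[x]$-module, is the cokernel of the Jacobi matrix of $(\sigma_1,\dots,\sigma_n)$. This is a square matrix with non-zero determinant. So the module is Cohen--Macaulay of dimension $n-1$ (or zero), and $I$ is unmixed.

At a generic point of $\chi=0$ we have $\ddd_x\chi\ne0$. There $R_1-t$ has corank one, and by \eqref{chi} its image is $\ker\ddd_x\chi$, which contains $W$. Hence $\operatorname{adj}(R_1-t)W$ vanishes on $\chi=0$ and is divisible by $\chi$. $\blacksquare$

\begin{prop}\label{key}
Let $n=4$, and let $f(t,x)$ be a homogeneous polynomial of degree $4+k$ with $k\ge1$. Suppose that
\begin{equation}\label{cocycle}
\big((R_1-t)\xi\big)f-\xi(\tr R_1)f\in I\quad\text{for all constant }\xi .
\end{equation}
Then $f\in I$.
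\end{prop}
{\it Proof.} Let $\mathcal E=t\partial_t+x\cdot\partial_x$. Suppose that a holomorphic germ $W$ satisfies $Wt=\alpha t$ and $W\chi=w\chi$. Then $W-\alpha\mathcal E=(R_1-t)Y$ by Lemma \ref{ideal}. So $W$ preserves $I$, and \eqref{chi} and \eqref{cocycle} give
\begin{equation}\label{star}
(W-w-k\alpha)f\in I .
\end{equation}
As $I$ is unmixed, it suffices to prove $f\in I$ near one point of each component $Z$ of its zero set.

\medskip
\textbf{Case 1: $Z\not\subset\{t=0\}$.} Take a generic point of $Z$ with $t=1$, and a generic plane through it in the hyperplane $t=1$. The plane meets $\chi=0$ in a reduced curve of degree at most four. If the point had multiplicity four, then $\chi(1,\cdot)$ would have multiplicity four along a surface. It would then depend on only two linear forms, contrary to the independence of the $\sigma_i$. So the singularity is simple by (A6).

The parallel planes give a deformation with constant Milnor number. By (A6) there are local coordinates, including $t$, in which $\chi=g(v_1,v_2)$, where $g$ is quasi-homogeneous of weight $1$ and its Milnor algebra has weights less than $1$. Let $W$ be the weighted Euler field in $v_1,v_2$. Then $W-1$ is injective modulo $I$, and \eqref{star} gives $f\in I$.

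\medskip
\textbf{Case 2: $Z\subset\{t=0\}$.} Now $Z$ is defined by a factor of the quartic $\sigma_4$ of multiplicity $m\ge2$.

We first prove a local criterion. Suppose $Z=\{t=z=0\}$ in local coordinates $(t,z,y)$. Give $t,z,y$ the weights $a,b,0$ with $a,b>0$, and denote by $F^{>\nu}$ the ideal of germs containing only terms of weight greater than $\nu$. Assume that $\chi\in\chi_0+F^{>1}$, where $\chi_0$ has weight $1$, that $\chi_0=\partial_z\chi_0=0$ only for $t=z=0$, and that $a+2b\ge1$. We claim that then $f\in I$ locally.

For fixed $y$, the complete intersection $\C[t,z]/(\chi_0,\partial_z\chi_0)$ has top weight $2-a-2b\le1$. By induction on the weight and Krull's intersection theorem,
$$
F^{>1}=F^{>0}\chi+F^{>b}\partial_z\chi\subset I .
$$
In particular, $(at\partial_t+bz\partial_z)\chi=(1+p)\chi+q\,\partial_z\chi$ with $p\in F^{>0}$ and $q\in F^{>b}$. Use \eqref{star} with $W=at\partial_t+(bz-q)\partial_z$. Up to terms of higher weight, the operator $W-1-p-ka$ multiplies a term of weight $\nu\le1$ by $\nu-1-ka\ne0$. Modulo $F^{>1}$, and hence modulo $I$, it is therefore annihilated by a polynomial with non-zero roots. So it is injective modulo $I$, and the claim follows.

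If $m=2$, apply the Weierstrass theorem and complete the square. At a generic point of $Z$ we get $\chi=U(z^2+t^jp)$ with units $U,p$. The criterion applies with $(a,b)=(1/j,1/2)$.

If $m\ge3$, the factor is a linear form $z$. Complete it to linear coordinates $z,y_1,y_2,y_3$ and write $\chi=\sum p_{ij}(y)t^iz^j$. Here $\deg p_{ij}=4-i-j$, $p_{0j}=0$ for $j<m$, and $p_{0m}\ne0$. The criterion applies at generic points of $Z$ in the following cases.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Conditions & $(a,b)$ & $\chi_0$\\ \hline
$p_{10}\ne0$ & $(1,\frac1m)$ & $p_{10}t+p_{0m}z^m$\\ \hline
$p_{10}=0$, $p_{11}\ne0$ & $(1-\frac1m,\frac1m)$ & $p_{11}tz+p_{0m}z^m$\\ \hline
$p_{10}=p_{11}=0\ne p_{20}$, $m=3$ & $(\frac12,\frac13)$ & $p_{20}t^2+p_{03}z^3$\\ \hline
$p_{10}=p_{11}=0\ne p_{20}$, $m=4$, $p_{12}^2\ne4p_{20}p_{04}$ & $(\frac12,\frac14)$ & $p_{20}t^2+p_{12}tz^2+p_{04}z^4$\\ \hline
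\end{tabular}
\end{center}

Two cases remain, and in them we prove $f\in I$ globally. Linear changes of $(t,x)$ that preserve $t$ affect neither $I$ nor \eqref{star}. If $\chi$ is quasi-homogeneous for weights in which $t$ has weight $0$, then \eqref{star} allows us to assume that $f$ has the same weight as $\chi$.

\medskip
\textbf{Case 2a: $m=4$, $p_{10}=p_{11}=0$ and $p_{12}^2=4p_{20}p_{04}\neq0$.} The linear forms $p_{12},p_{21},p_{30}$ are independent, because the $\sigma_i$ are. Take them, up to scale, as $y_1,y_2,y_3$. Linear substitutions absorb the terms $tz^3,t^2z^2,t^3z,t^4$, and we get
$$
\chi=c(z^2+ty_1)^2+t^2zy_2+t^3y_3,\qquad I\ni t^3,\ t^2z,\ t(z^2+ty_1).
$$
With the weights $1,2,3,4$ for $z,y_1,y_2,y_3$, the polynomial $f$ is a combination of
\begin{equation}\label{mon}
t^{k+3}y_3,\quad t^{k+2}zy_2,\quad t^{k+2}y_1^2,\quad t^{k+1}z^2y_1,\quad t^kz^4 .
\end{equation}
All these monomials lie in $I$, since $k\ge1$.

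\medskip
\textbf{Case 2b: $p_{10}=p_{11}=p_{20}=0$.} Here $\chi=\sum y_ic_i(t,z)+q(t,z)$. The cubics $c_i$ are linearly independent and lie in $I$. Shifting the $y_i$, we may change $q$ by any quartic in the ideal $(c_1,c_2,c_3)$.

Suppose the $c_i$ have no common factor. Then this ideal contains all binary quartics. Indeed, let a functional $\varphi\neq0$ on quartics vanish on it. The functionals $\varphi(t\,\cdot)$ and $\varphi(z\,\cdot)$ on cubics annihilate the same hyperplane, so they are linearly dependent. Thus $\varphi$ is evaluation at a point, which must be a common zero of the $c_i$. So we may take $q=0$. Then $\chi$ is linear in $y$, hence so is $f$. The coefficients of $f$ are binary forms of degree $3+k\ge4$, and $f\in I$.

Suppose the common factor is $t$. We may take $\chi=t(z^2y_1+tzy_2+t^2y_3)+cz^4$. With the weights of Case 2a, $f$ is a combination of the monomials \eqref{mon}. They lie in $t(t,z)^2\subset I$.

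Otherwise we may take $\chi=z(z^2y_1+tzy_2+t^2y_3)+ct^4$. As $\tr R_1\ne0$, identity \eqref{chi} shows that $\chi$ vanishes wherever $\ddd_x\chi$ does. The point $t=1$, $z=y=0$ gives $c=0$. Now $\chi$ is linear in $y$, and it has weight $1$ for the weights $1,-2,-1,0$ of $z,y_1,y_2,y_3$. So $f$ is a combination of $t^kz^3y_1$, $t^{k+1}z^2y_2$ and $t^{k+2}zy_3$. These lie in $z(t,z)^2\subset I$. $\blacksquare$

\medskip
Let $n=4$, and let $R=R_1+K+\dots$ be Nijenhuis, with $K$ homogeneous of degree $k+1\ge2$. Write $\det(t-R)=\chi+f+\dots$ with $\deg f=4+k$. Then \eqref{chi} gives
\begin{equation}\label{lin}
\big((R_1-t)\xi\big)f-\xi(\tr R_1)f=\xi(\tr K)\chi-(K\xi)\chi .
\end{equation}
By Proposition \ref{key} and Lemma \ref{ideal}, $f=X\chi$. The field $X$ is unique, so it is real and homogeneous of degree $k+1$. After the change $\bar x=x+X$ we have $f=0$. Then $\tr K=0$, and \eqref{lin} forces $K=0$. By induction, $R$ is formally linearizable.

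For analytic $R$, the linear system $E\sigma_j=j\sigma_j$ has a unique meromorphic solution, given by Cramer's rule. By formal linearizability it is a formal power series. A quotient of convergent series that is a formal series converges. So $E$ is analytic, and Lemma \ref{euler} applies. (The passage from formal to analytic is also made in \cite{MS}, by Artin's theorem.)

For $n<4$, apply this to $R\oplus\operatorname{diag}(x_{n+1},\dots,x_4)$. Its field $E$ is the sum of the meromorphic field of $R$ and the Euler field in the added variables. So the field of $R$ is analytic as well.

\subsection{Dimension three (smooth case)}

We use the classification from \cite{Sc,De}, as tabulated in \cite{MS}. The algebras $\R^3$ and $\R\oplus\C$ are covered by Theorem \ref{t3}. For the other six, a linear change $y=y(t,x)$ brings $\chi^0=\det(t-R_1)$ to the form shown below.
\begin{center}
\begin{tabular}{|l|l|l|}
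\hline
Algebra in \cite{MS} & $\chi^0$ & Weights $\kappa_1,\kappa_2,\kappa_3$ of $y_1,y_2,y_3$\\ \hline
$\mathfrak b_4^\pm\oplus\mathfrak d$ & $(ty_1\pm y_2^2)y_3$ & $2,\ 1,\ \sqrt2$\\ \hline
$\mathfrak s_1,\mathfrak s_2$ & $(y_1y_3\pm y_2^2)y_3$ & $2\sqrt2-1,\ \sqrt2,\ 1$\\ \hline
$\mathfrak s_3$ & $(ty_1+y_2y_3)y_3$ & $1+\sqrt2,\ \sqrt2,\ 1$\\ \hline
$\mathfrak s_4$ & $t^2y_1+ty_2y_3+\frac13y_3^3$ & $3,\ 2,\ 1$\\ \hline
\end{tabular}
\end{center}
In each row $\chi^0$ is quasi-homogeneous of some weight $w_0$, and the only monomials in $y$ of weight $w_0$ are those occurring in $\chi^0$. For $t\ne0$ these monomials lie in the span of the polynomials $y_i\partial_i\chi^0$. By Lemma \ref{ideal}, $\sum\kappa_iy_i\partial_i=(R_1-t)\xi$ for a constant real vector $\xi$.

Let $R$ be a smooth Nijenhuis operator with linear part $R_1$, and put $\chi=\det(t-R)$. By formal non-degeneracy \cite{MS} and Borel's lemma, we may assume that $R-R_1$ is flat at the origin. Put $V=(R-t)\xi$ and $w=\xi(\tr R)$, so that $V\chi=w\chi$. After shifting $y$ by a flat function of $t$, the field $V$ vanishes on $y=0$. Let $\mathcal C$ and $\mathcal T$ be the rings of smooth germs in $(t,y)$ and in $t$, and let $\mathfrak m=(y_1,y_2,y_3)\subset\mathcal C$.

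\begin{lemma}\label{split}
Let $D=V+B$ act on $\mathcal C^r$, where $B$ is a smooth matrix. Then $\mathcal C^r=\Pi\oplus\Pi'$, where $\Pi,\Pi'$ are $D$-invariant $\mathcal T$-modules and $D$ is bijective on $\Pi'$. For large $N$, the module $\Pi$ projects isomorphically onto the spectral submodule of $\mathcal C^r/\mathfrak m^N\mathcal C^r$ corresponding to the eigenvalues of $D$ that vanish at $t=0$. A $\mathcal C$-linear map intertwining two such operators respects the decompositions.
\end{lemma}
{\it Proof.} For large $N$, any operator of this form is bijective on $\mathfrak m^N\mathcal C^r$. Indeed, for $j\ge N$ and $t$ in a fixed interval, its eigenvalues on $\mathfrak m^j\mathcal C^r/\mathfrak m^{j+1}\mathcal C^r$ have positive real parts. So the equation $D\varphi=\psi$ is uniquely solvable to infinite order in $y$. A remainder that is flat along $y=0$ is removed uniquely by integrating along the trajectories of $V$, which approach $y=0$ exponentially in negative time.

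Split the free $\mathcal T$-module $\mathcal C^r/\mathfrak m^N\mathcal C^r$ as $P\oplus P'$, where $P$ is the spectral submodule in the statement. Let $\Pi'$ be the preimage of $P'$. Then $D$ is bijective on $\Pi'$. Let $A(t)$ be the matrix of $D$ in a basis of $P$. Apply the first paragraph to the operator $\iota\mapsto D\iota-\iota A$. It shows that this basis has a unique lift $\iota$ with $D\iota=\iota A$. Let $\Pi$ be the span of the lift. An intertwining map respects $P$ and $P'$, and by the same uniqueness it respects $\Pi$. $\blacksquare$

For vector fields $X$ with $Xt=0$ and for $g\in\mathcal C$, define
$$
\delta(X,g)=X\chi+g\chi,\qquad\nabla=V-w,\qquad\tilde\nabla(X,g)=([V,X],\,Vg+Xw).
$$
Then $\nabla\delta=\delta\tilde\nabla$. The function $f=\mathcal E\chi-3\chi$, where $\mathcal E=t\partial_t+x\cdot\partial_x$, is flat, and $\nabla f=\delta([V,\mathcal E],\mathcal Ew)$.

Apply Lemma \ref{split} to $\nabla$ and $\tilde\nabla$. Both are bijective on their summands $\Pi'$, so the $\Pi'$-component of $f$ lies in the image of $\delta$. The $\Pi$-component of $f$ has flat coordinates. On the summands $\Pi$, the map $\delta$ is a matrix over $\mathcal T$ with the same Taylor series as the corresponding matrix for $R_1$. By the remarks after the table, the latter is a polynomial matrix that is surjective for $t\ne0$. So some maximal minor vanishes only to finite order at $t=0$, and all flat vectors lie in the image.

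Thus $f=X\chi+g\chi$. By Lemma \ref{div} and \eqref{chi}, we may take $X$ independent of $t$. With $E'=x\cdot\partial_x-X$ we obtain, for small real $t$,
\begin{equation}\label{F}
F(t,x):=\sum_{k=1}^3(E'\sigma_k-k\sigma_k)t^{3-k}=g\chi .
\end{equation}
Where all three eigenvalues are real, the quadratic $F$ has three roots counted with multiplicity, so $F=0$.

It remains to correct $E'$ on the open set $\Omega$ where $R$ has an eigenvalue $\lambda=a+ib$ with $b>0$. There the real eigenvalue $\rho$ satisfies $E'\rho=\rho$, and
$$
\varepsilon:=\lambda-E'\lambda=F(\lambda)/\partial_t\chi(\lambda).
$$
Expand \eqref{F} by Taylor's formula at $t=a$ and substitute the increment $ib$. For every $N$, this shows that $F(\lambda)$ is $b^N$ times a smooth function of $(a,b,x)$. The other eigenvalues are at distance at least $b$ from $\lambda$. So each derivative of $\lambda$, of $1/\partial_t\chi(\lambda)$ and of the spectral projector $P_\lambda$ is bounded by a power of $1/b$. Hence all derivatives of $\varepsilon$ are $O(b^N)$ for every $N$, and $|E'\lambda|\ge b/2$ near the origin. Put
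$$
E=E'+2\operatorname{Re}\Big(\frac{\varepsilon}{E'\lambda}\,P_\lambda E'\Big)\ \text{ on }\Omega,\qquad E=E'\ \text{ elsewhere}.
$$
By H\"older continuity of the roots, $b$ is bounded by a positive power of the distance to the complement of $\Omega$. So $E$ is smooth. The differentials of the eigenvalues are eigenvectors of $R^*$, hence $E\lambda=\lambda$ and $E\rho=\rho$ on $\Omega$. Thus $E\sigma_k=k\sigma_k$ everywhere, and Lemma \ref{euler} completes the proof. $\blacksquare$

\section{Appendix A: Classical results used in the proofs}

\begin{itemize}
\item[(A1)] (Weierstrass, Malgrange \cite{Ma}.) Let $\mathcal M$ be a finitely generated module over the ring of analytic (smooth) germs in $(t,x)$. Any finite set that spans $\mathcal M/(x)\mathcal M$ over $\R$ generates $\mathcal M$ over the germs in $x$.

\item[(A2)] (Poincar\'e, Sternberg; see \cite{BLM}.) Let a vector field depend analytically (smoothly) on $(t,x)$ and vanish at $c(t)$ with Jacobi matrix $\Id$. Then it is the Euler field in coordinates $z=x-c(t)+O(|x-c(t)|^2)$ that are analytic (smooth) in $(t,x)$. For $c=0$ and the field $x+Z(x)$, the change is given in both categories by the flow of $-s^{-2}Z(sx)$, $0\le s\le1$.

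\item[(A3)] (G{\aa}rding \cite{Ga}.) A real homogeneous polynomial $h$ is hyperbolic with respect to $u$ if $h(u)\ne0$ and $h(z+\tau u)$ has only real roots $\tau$ for every real $z$. It is then hyperbolic with respect to all vectors near $\pm u$.

\item[(A4)] (Curve selection \cite{BCR}.) Every point in the closure of a semialgebraic set is the initial point of an analytic curve that lies in the set for small $t>0$.

\item[(A5)] (Richardson \cite{Ri}.) If $H^1(\g,\gl(n)/\g)=0$ for a subalgebra $\g\subset\gl(n)$, then every nearby subalgebra of the same dimension is conjugate to $\g$ by a matrix near $\Id$.

\item[(A6)] (\cite{BG,AGV}.) A singular point of multiplicity at most three on a reduced complex plane curve of degree at most four is simple, that is, of type $A$, $D$ or $E$. A simple singularity has a quasi-homogeneous normal form of weight $1$ whose Milnor algebra has weights less than $1$. Every deformation of it with constant Milnor number and critical value $0$ is trivialized by a coordinate change that preserves the parameters.
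\end{itemize}

\end{document}
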